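\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{con}[thm]{Conjecture}

\title{\large Irreducibility of the parabolic induction of essentially Speh representations
and an arbitrary irreducible representation, via intertwining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

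\begin{document}
\maketitle

\begin{abstract}
Let $u_1,\ldots,u_r$ be essentially Speh representations over a $p$-adic field $F$, and let $\pi$ be an irreducible representation of $\mathrm{Sp}_{2n}(F)$ or of split $\mathrm{SO}_{2n+1}(F)$. For $\pi$ of Arthur type, Bo\v{s}njak and Stadler proved that $u_1\times\cdots\times u_r\rtimes\pi$ is irreducible exactly when all $u_i\rtimes\pi$ and all $u_i\times u_j$, $u_i\times u_j^\vee$ with $i\neq j$ are irreducible. We give a short proof which works for every irreducible $\pi$. It uses neither Arthur packets nor Jacquet modules of classical groups. Instead, we show that the irreducibility of $u\rtimes\pi$ can be read off from the leading terms of standard intertwining operators.
\end{abstract}

\tableofcontents

\section{Introduction}

The unitary dual of a classical $p$-adic group is not known in general. To construct complementary series in it, one has to know when a parabolically induced representation is irreducible. Let $F$ be a $p$-adic field and let $G_n$ be $\mathrm{Sp}_{2n}(F)$ or the split group $\mathrm{SO}_{2n+1}(F)$. On the general linear factors of a Levi subgroup of $G_n$, the relevant inducing data are the \textit{essentially Speh representations}, from which Tadi\'c \cite{T} built the unitary dual of $\GL_n(F)$. Representations induced from them appear in the recent work on unitarity by Atobe and M\'inguez \cite{AM} and by Lo \cite{Lo}.

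Irreducibility is expected to be decided in corank one. The following statement is recorded by Bo\v{s}njak and Stadler in \cite[Conjecture 1.1]{BS}, where it is described as known to experts.

\begin{con}\label{conj}
Let $\pi_1,\ldots,\pi_r$ be irreducible representations of general linear groups over $F$ and let $\pi$ be an irreducible representation of $G_n$. The representation $\pi_1\times\cdots\times\pi_r\rtimes\pi$ is irreducible if and only if
\begin{equation}\label{irr}\tag{Irr}
\pi_i\rtimes\pi \ \text{ (for all $i$)}\quad\text{and}\quad
\pi_i\times\pi_j,\ \ \pi_i\times\pi_j^\vee\ \text{ (for all $i\neq j$)}\quad\text{are irreducible.}
\end{equation}
\end{con}

For the analogous question on general linear groups, see Gurevich and M\'inguez \cite{GM}. The main theorem of \cite{BS} is Conjecture \ref{conj} for essentially Speh $\pi_i$ and $\pi$ of Arthur type. Its proof, the only one we know of, rests on M\oe glin's construction of Arthur packets in the form given by Atobe \cite{A1}, and on Atobe's description of socles \cite{A2}. It divides the essentially Speh representations into four types and requires long computations with extended multi-segments and Jacquet modules. We give a short proof of a statement which contains that theorem.

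\begin{restatable}{thm}{IRR}\label{thm:main}
Let $\pi_1,\ldots,\pi_r$ be irreducible representations of general linear groups over $F$, all but at most one of which are essentially Speh. Let $\pi$ be any irreducible representation of $G_n$. Then $\pi_1\times\cdots\times\pi_r\rtimes\pi$ is irreducible if and only if \textup{(\ref{irr})} holds.
\end{restatable}

Let $J_{u,\pi}\colon u\rtimes\pi\to u^\vee\rtimes\pi$ be the leading term of the standard intertwining operator (Section \ref{sec:int}). Since intertwining operators are multiplicative, Theorem \ref{thm:main} follows in a few lines from the next result.

\begin{thm}\label{thm:one}
Let $u$ be an essentially Speh representation and let $\pi$ be an irreducible representation of $G_n$.
\begin{enumerate}
\item If $u\not\cong u^\vee$, then $u\rtimes\pi$ is irreducible if and only if $J_{u,\pi}$ and $J_{u^\vee,\pi}$ are injective.
\item If $u\cong u^\vee$, then $u\rtimes\pi$ is irreducible if and only if $J_{u,\pi}$ is a scalar.
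\end{enumerate}
\end{thm}

For square-integrable $u$ and $\pi$, the second assertion belongs to the classical theory of $R$-groups. For unitary $u$ and $\pi$ of Arthur type, the link between reducibility and non-scalar operators can be approached through the explicit decompositions in \cite{A2,BS}, and such operators are used in \cite{AM} to test unitarity.

To prove Theorem \ref{thm:one}, we take a subrepresentation of $u\rtimes\pi$, induce it with a second copy of $u$, and use that the intertwining operator on $u\times u$ is a scalar. This idea is due to Kang, Kashiwara, Kim and Oh \cite{KKKO}, and was brought to $p$-adic general linear groups by Lapid and M\'inguez \cite[Section 2]{LM2}. An earlier form of it was used by Nazarov and Tarasov \cite{NT} for Yangians, and by Mudrov \cite{Mu} for twisted Yangians at a generic point. For $G_n$ the argument leaves an extra operator $u\times u^\vee\to u^\vee\times u$, and our contribution is a way to handle it. Proposition \ref{descent} replaces the key lemma of \cite{KKKO} (see \cite[Lemma 2.1]{LM2}) by a descending induction on the flag variety. We check its hypothesis by restricting to the mirabolic subgroup, in the manner of \cite{BZ,Be}. When $u\cong u^\vee$, the extra operator is a scalar and we use its first derivative instead. The same differentiation produces the Hamiltonian of an open spin chain in Sklyanin's work \cite{Sk}.

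Beyond the general theory, we use two facts about $u$, both of which concern only general linear groups: $u\times u$ is irreducible, and the Bernstein--Zelevinsky derivatives of $u$ are known. No result of \cite{BS} is used, and nothing depends on the endoscopic classification. We do not recover the explicit composition series which \cite{BS} also obtains in the unitary case.

Chapter \ref{prelim} fixes notation and states the results that we quote. Chapter \ref{main} contains the proofs of both theorems.

\section{Notation and Preliminaries}\label{prelim}

\subsection{Notations}\label{sec:not}

Representations are smooth and complex, and a representation and its space are denoted by the same letter. We write $\GL_d=\GL_d(F)$ and $\sigma^\vee$ for the contragredient of $\sigma$. For a representation $\sigma$ of $\GL_d$ and $z\in\C$, we put $\sigma_z=\sigma\otimes|\det|^z$. The symbols $\times$ and $\rtimes$ denote normalized induction from standard parabolic subgroups of $\GL_d$ and $G_n$.

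Let $G$ be one of these split groups and let $K$ be its group of integral points. We realize $\mathrm{Ind}_Q^G\sigma$ in the \textit{compact picture}, by restricting functions to $K$. The space, the action of $K$, and the identifications given by induction in stages then do not change under unramified twists of $\sigma$. A linear map between inducing representations which is equivariant for the integral points of the Levi subgroup can be applied to the values of functions. We denote the resulting maps by $T\rtimes\pi$ or $\sigma\rtimes T$.

It makes sense to say that elements of $\mathrm{Ind}_Q^G\sigma$ vanish, or agree, at a point of the compact flag variety $Q\backslash G$. Locally constant functions on $Q\backslash G$ act on $\mathrm{Ind}_Q^G\sigma$ by multiplication. The map $f\mapsto f(1)$ sends $\mathrm{Ind}_Q^G\sigma$ onto $\sigma$. If $\sigma$ is irreducible, it sends every non-zero subrepresentation onto $\sigma$, since the image is non-zero and stable under the Levi subgroup.

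\subsection{General Linear Groups}

Let $\rho$ be an irreducible unitary supercuspidal representation of $\GL_e$, and let $a,b\geq1$. Let $\delta$ be the unique irreducible subrepresentation of $\rho_{(a-1)/2}\times\rho_{(a-3)/2}\times\cdots\times\rho_{(1-a)/2}$. The \textit{Speh representation} $u_\rho(a,b)$ is the unique irreducible subrepresentation of $\delta_{(1-b)/2}\times\delta_{(3-b)/2}\times\cdots\times\delta_{(b-1)/2}$. Its twists $u=u_\rho(a,b)_s$ with $s\in\R$ are called \textit{essentially Speh}. We have $u^\vee\cong u_{\rho^\vee}(a,b)_{-s}$.

Speh representations are unitary \cite{T}, and a product of irreducible unitary representations of general linear groups is irreducible \cite{Be}. Hence
\begin{equation}\label{square}
u\times u\ \text{ is irreducible for every essentially Speh representation $u$.}
\end{equation}

\subsection{Classical Groups}\label{sec:class}

For irreducible $\pi_i$ and $\pi$, the composition factors of $\pi_1\times\cdots\times\pi_r\rtimes\pi$, with their multiplicities, do not change if we permute the $\pi_i$ or replace some $\pi_i$ by $\pi_i^\vee$. Likewise, $\pi_1\times\pi_2$ and $\pi_2\times\pi_1$ have the same composition factors \cite[Lemma 5.4]{BDK}. By Witt's theorem and the Iwasawa decomposition, $K$ acts transitively on the isotropic flags of any given type in the standard representation of $G_n$.

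\subsection{Derivatives}\label{sec:der}

Our derivatives are those of Bernstein and Zelevinsky, and not the $\rho$-derivatives used in \cite{BS}. Let $P_m\subset\GL_m$ be the mirabolic subgroup, which consists of the matrices with last row $(0,\ldots,0,1)$. The derivative $\xi^{(j)}$ of a representation $\xi$ of $P_m$ is a representation of $\GL_{m-j}$ for $1\leq j\leq m$, and is zero for $j>m$. Representations of $\GL_m$ are first restricted to $P_m$. We need the following facts from \cite[3.2, 3.5, 4.12--4.14]{BZ}.
\begin{itemize}
\item The functors $\xi\mapsto\xi^{(j)}$ are exact. Being normalized twisted coinvariants for unipotent subgroups, they commute with twists by characters of the determinant. If $\xi\neq0$, then $\xi^{(j)}\neq0$ for some $j\geq1$.
\item For representations $\sigma$ of $\GL_d$ and $\xi$ of $P_d$, there is a representation $\sigma\times\xi$ of $P_{2d}$, induced from $\sigma\otimes\xi$. It is exact in $\xi$, and $(\sigma\times\xi)^{(j)}\cong\sigma\times\xi^{(j)}$ naturally for all $j\geq1$.
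\item For representations $\sigma,\tau$ of $\GL_d$, restriction of functions from $\GL_{2d}$ to $P_{2d}$ is a surjective $P_{2d}$-homomorphism $\sigma\times\tau\to\sigma\times(\tau|_{P_d})$.
\end{itemize}
We denote the kernel of the last map by $S(\sigma,\tau)$. Let $H_0\subseteq E_0\subset L_0=F^{2d}$ be the spans of the first $d$, $2d-1$ and $2d$ basis vectors. The map $g\mapsto g^{-1}H_0$ identifies the flag variety of $\sigma\times\tau$ with the Grassmannian of $d$-dimensional subspaces $H\subset L_0$. The $P_{2d}$-orbit of $H_0$ consists of the $H$ contained in $E_0$. Thus
\[
S(\sigma,\tau)=\{f\in\sigma\times\tau : f\text{ vanishes at every }H\subseteq E_0\}.
\]

\begin{thm}[{Lapid--M\'inguez \cite[Theorem 14]{LM1}}]\label{derivative}
Let $u=u_\rho(a,b)_s$, with $\rho$ a representation of $\GL_e$, and let $j\geq1$. Then $u^{(j)}=0$ unless $j=ie$ with $1\leq i\leq a$. In that case $u^{(j)}$ is irreducible, and its supercuspidal support is obtained from that of $u$ by removing the segment
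\[
\{\rho_y,\rho_{y+1},\ldots,\rho_{y+i-1}\},\qquad y=s+\tfrac{b-a}{2}.
\]
\end{thm}

\subsection{Intertwining operators}\label{sec:int}

We refer to \cite[IV.1]{W} for the facts in this section. Let $\sigma,\tau$ be irreducible representations of general linear groups and let $\pi$ be a non-zero representation of $G_n$ of finite length. The standard intertwining operators
\[
R_{\sigma,\tau}(z)\colon\sigma_z\times\tau\to\tau\times\sigma_z,\qquad
J_{\sigma,\pi}(z)\colon\sigma_z\rtimes\pi\to(\sigma^\vee)_{-z}\rtimes\pi
\]
are given for $\operatorname{Re}z\gg0$ by integrals $\int f(w^{-1}vg)\,dv$ over unipotent groups. For the second one, we fix an isomorphism between the Weyl conjugate of $\sigma$ and $\sigma^\vee$. The operators are rational in $q^{-z}$, where $q$ is the size of the residue field, and are not identically zero.

\emph{We always multiply each of them by the power of $z$ which makes it holomorphic and non-zero at $z=0$.} We write $R_{\sigma,\tau}$ and $J_{\sigma,\pi}$ for the values at $0$. These are non-zero homomorphisms, defined up to constants. Holomorphy and differentiation are understood in the compact picture, on the finite-dimensional spaces of vectors fixed by open subgroups of $K$. The derivatives at $0$ are $K$-equivariant.

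Twisting both factors by $|\det|^{-z}$ does not change the first integral in the compact picture. So $R_{\tau,\sigma^\vee}(z)$ is also the operator $\tau\times(\sigma^\vee)_{-z}\to(\sigma^\vee)_{-z}\times\tau$, and we can form
\begin{equation}\label{A}
A(z)=\bigl(R_{\tau,\sigma^\vee}(z)\rtimes\pi\bigr)\circ\bigl(\tau\rtimes J_{\sigma,\pi}(z)\bigr)\circ\bigl(R_{\sigma,\tau}(z)\rtimes\pi\bigr).
\end{equation}
By the multiplicativity of intertwining operators, $A(z)=cz^mJ_{\sigma,\tau\rtimes\pi}(z)$ for some $c\neq0$ and $m\geq0$. This has two consequences.
\begin{itemize}
\item[(A1)] If $A(0)\neq0$, then $A(0)=cJ_{\sigma,\tau\rtimes\pi}$.
\item[(A2)] For every subrepresentation $X\subseteq\tau\rtimes\pi$, both $A(0)$ and $A'(0)$ map $\sigma\rtimes X$ into $\sigma^\vee\rtimes X$.
\end{itemize}
Indeed, for $\operatorname{Re}z\gg0$ the integral defining $J_{\sigma,\tau\rtimes\pi}(z)$ maps $\sigma\rtimes X$ into $\sigma^\vee\rtimes X$. In the compact picture these subspaces do not depend on $z$, so the inclusion survives analytic continuation and differentiation.

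\section{The irreducibility criterion}\label{main}

This chapter is devoted to the proof of the main result, which we recall.

\IRR*

\subsection{Outline of the proof}

The ``only if'' parts of both theorems are immediate. Suppose that $\pi_1\times\cdots\times\pi_r\rtimes\pi$ is irreducible. By Section \ref{sec:class}, we may permute and dualize the factors so that a given representation from \eqref{irr} occurs as a block. This block is irreducible, because parabolic induction is exact and faithful. Next, if $u\rtimes\pi$ is irreducible, then so is $u^\vee\rtimes\pi$. The non-zero maps $J_{u,\pi}$ and $J_{u^\vee,\pi}$ are then isomorphisms, and they are scalars if $u\cong u^\vee$, by Schur's lemma.

The ``if'' parts are proved in three steps.
\begin{enumerate}
\item In Section \ref{sec:gen} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:one}.
\item In Section \ref{sec:prep} we set up a descending induction which shows that a subrepresentation of $\sigma\rtimes\pi$ is the whole space. Its input is a linear map $\sigma\times\tau\to\tau\times\sigma$ with a surjectivity property.
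\item In Sections \ref{sec:nsd} and \ref{sec:sd} we show that $R_{u,u^\vee}$, respectively $R'_{u,u}(0)$, is such a map, and we prove Theorem \ref{thm:one}.
\end{enumerate}

\subsection{General statements}\label{sec:gen}

In this section we assume Theorem \ref{thm:one}.

\begin{prop}\label{three}
Let $u$ be essentially Speh, and let $\tau$ and $\pi$ be irreducible representations of a general linear group and of $G_n$. If $u\times\tau$, $u\times\tau^\vee$, $u\rtimes\pi$ and $\tau\rtimes\pi$ are irreducible, then so is $u\times\tau\rtimes\pi$.
\end{prop}

\begin{proof}
Let $\sigma$ be $u$ or $u^\vee$. By Section \ref{sec:class} and by passing to contragredients, the sources and targets of $R_{\sigma,\tau}$, $J_{\sigma,\pi}$ and $R_{\tau,\sigma^\vee}$ are irreducible. So these three maps are isomorphisms, and so is the operator $A(0)$ of \eqref{A}. By (A1), $J_{\sigma,\tau\rtimes\pi}$ is an isomorphism.

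If $u\cong u^\vee$, then $J_{u,\pi}$ and $R_{\tau,u}\circ R_{u,\tau}$ are scalars by Schur's lemma. Hence $A(0)$ and $J_{u,\tau\rtimes\pi}$ are scalars. In both cases, Theorem \ref{thm:one} applies to $u$ and the irreducible representation $\tau\rtimes\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume \eqref{irr}. We use induction on $r$, the case $r\leq1$ being trivial. For $r\geq2$, permute the factors so that $\pi_1$ is essentially Speh, and put $\pi'=\pi_3\times\cdots\times\pi_r\rtimes\pi$. By the induction hypothesis, $\pi'$, $\pi_1\rtimes\pi'$ and $\pi_2\rtimes\pi'$ are irreducible. Now apply Proposition \ref{three} to $\pi_1$, $\pi_2$ and $\pi'$.
\end{proof}

\subsection{Preparatory Lemmas}\label{sec:prep}

We begin with the usual partition of unity argument on totally disconnected spaces.

\begin{lemma}\label{patch}
Let $I$ be a parabolically induced representation with flag variety $\cF$, let $Z\subseteq\cF$ be closed, and let $p\colon\cF\to B$ be a continuous map to a profinite space. Let $\cX\subseteq I$ be a subspace which is stable under multiplication by locally constant functions on $B$, and let $f\in I$. If for each $y\in B$ some $x_y\in\cX$ agrees with $f$ on $Z\cap p^{-1}(y)$, then some element of $\cX$ agrees with $f$ on $Z$.
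\end{lemma}

\begin{proof}
The set of points of $Z$ at which $x_y\neq f$ is compact, and its image in $B$ does not contain $y$. So $x_y$ agrees with $f$ on the part of $Z$ over a neighbourhood of $y$. Choose a finite partition of $B$ into compact open sets $B_i$, each contained in the neighbourhood of some $y_i$. Then $\sum_i(1_{B_i}\circ p)\,x_{y_i}$ has the required property.
\end{proof}

Fix $d\geq1$ and an irreducible representation $\pi$ of $G_n$, and let $V$ be the standard representation of $G_{d+n}$. For an irreducible representation $\sigma$ of $\GL_d$, the flag variety of $\sigma\rtimes\pi$ is the set of $d$-dimensional isotropic subspaces of $V$. Let $Z(U)$ be the closed set of those which contain a given isotropic subspace $U$.

\begin{de}
Let $0\leq k\leq d$. A subrepresentation $X\subseteq\sigma\rtimes\pi$ is \textit{$k$-full} if, for every isotropic $U\subset V$ of dimension $k$ and every $h\in\sigma\rtimes\pi$, some element of $X$ agrees with $h$ on $Z(U)$. The same then holds when $\dim U>k$.
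\end{de}

If $\dim U=d$, then $Z(U)$ is a point. So every non-zero subrepresentation is $d$-full, by Section \ref{sec:not}. At the other extreme, $X$ is $0$-full only if $X=\sigma\rtimes\pi$.

\begin{de}
Let $\sigma,\tau$ be irreducible representations of $\GL_d$. A linear map $T\colon\sigma\times\tau\to\tau\times\sigma$ is \textit{transversal} if it is equivariant for the integral points of $\GL_{2d}$ and
\[
\{(Tf)(1):f\in S(\sigma,\tau)\}=\tau\otimes\sigma.
\]
\end{de}

We write $\ev$ for evaluation at $1$ in the outer stage of an induction, so that $\ev$ maps $\sigma\rtimes(\tau\rtimes\pi)$ onto $\sigma\otimes(\tau\rtimes\pi)$.

\begin{prop}\label{descent}
Let $T\colon\sigma\times\tau\to\tau\times\sigma$ be transversal, and put $\widetilde T=T\rtimes\pi$. Let $X\subseteq\sigma\rtimes\pi$ and $Y\subseteq\tau\rtimes\pi$ be subrepresentations such that
\begin{equation}\label{hyp}
\ev(\widetilde Tf)\in\tau\otimes X\qquad\text{for all }f\in\sigma\rtimes Y\text{ with }\ev(f)=0.
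\end{equation}
If $0\leq k<d$ and $Y$ is $(k+1)$-full, then $X$ is $k$-full.
\end{prop}

\begin{proof}
Let $K\subset G_{2d+n}$ be the group of integral points. Regard $H_0\subseteq E_0\subset L_0$ as the standard isotropic subspaces in the standard representation of $G_{2d+n}$, so that $H_0^\perp=H_0\oplus V$. Both $\sigma\times\tau\rtimes\pi$ and $\tau\times\sigma\rtimes\pi$ have the flag variety
\[
\cF=\{(H,L):H\subset L\text{ isotropic},\ \dim H=d,\ \dim L=2d\},
\]
where $g\in K$ corresponds to $(g^{-1}H_0,g^{-1}L_0)$. Put $p_1(H,L)=H$ and $p_2(H,L)=L$. The two ways of inducing in stages can be described as follows.
\begin{itemize}
\item[(F1)] Let $H=g^{-1}H_0$. Through $g$ and $L\mapsto L/H$, the fibre $p_1^{-1}(H)$ is the flag variety of $\tau\rtimes\pi$. The restriction of $f\in\sigma\times\tau\rtimes\pi$ to this fibre is an element of $\sigma\otimes(\tau\rtimes\pi)$, which for $g=1$ is $\ev(f)$. We have $f\in\sigma\rtimes Y$ if and only if all these restrictions lie in $\sigma\otimes Y$, and every element of $\sigma\otimes Y$ is the restriction of such an $f$.
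\item[(F2)] Let $L=g^{-1}L_0$. Through $g$, the fibre $p_2^{-1}(L)$ is the flag variety of $\sigma\times\tau$. Restriction to it maps $\sigma\times\tau\rtimes\pi$ onto $(\sigma\times\tau)\otimes\pi$, and $\widetilde T$ acts on these restrictions as $T\otimes1$.
\end{itemize}

Fix an isotropic $U\subset V$ of dimension $k$, an element $h\in\sigma\rtimes\pi$ and a non-zero $t\in\tau$. Choose $\widetilde h\in\tau\times\sigma\rtimes\pi$ with $\ev(\widetilde h)=t\otimes h$. Put $\widetilde U=H_0\oplus U$ and define closed subsets of $\cF$ by
\[
Z=\{(H,L):L\supseteq\widetilde U\},\qquad Z_0=Z\cap p_1^{-1}(H_0),\qquad C=\{(H,L):H\subseteq\widetilde U\}.
\]
Under (F1), the set $Z_0$ is $Z(U)$. Let $\cS\subseteq\sigma\times\tau\rtimes\pi$ be the space of functions vanishing on $C$. We will use the following cut-off twice.
\begin{itemize}
\item[(F3)] Let $D\subseteq\cF$ be closed and suppose that $f$ vanishes on $C\cap D$. Then the product of $f$ with a suitable locally constant function of $H$ lies in $\cS$ and agrees with $f$ on $D$.
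\end{itemize}
Indeed, $C$ is a union of fibres of $p_1$, so the compact sets $p_1(D\cap\operatorname{supp}f)$ and $p_1(C)$ are disjoint. Take a function which is $1$ on the first and $0$ on the second.

\smallskip
\emph{Step 1. There is $f\in\cS$ such that $\widetilde Tf$ agrees with $\widetilde h$ on $Z_0$.}
By (F2), the space $\widetilde T\cS$ is stable under multiplication by locally constant functions of $L$. A fibre of $p_2$ meets $Z_0$ in at most one point. By Lemma \ref{patch}, it is therefore enough to obtain agreement at a single point $(H_0,L)\in Z_0$.

Since $\dim\widetilde U=d+k<2d$, there is a hyperplane $E$ of $L$ containing $\widetilde U$. Choose $g\in K$ which carries the flag $H_0\subseteq E\subset L$ to $H_0\subseteq E_0\subset L_0$. As $T$ is transversal, there is $\varphi\in S(\sigma,\tau)\otimes\pi$ with $((T\otimes1)\varphi)(1)=\widetilde h(g)$. Take $f$ whose restriction to $p_2^{-1}(L)$, through $g$, is $\varphi$. Then $(\widetilde Tf)(g)=\widetilde h(g)$. Moreover, $f$ vanishes at $(H,L)$ for all $H\subseteq E$, and hence on $C\cap p_2^{-1}(L)$. By (F3) we can arrange that $f\in\cS$ without changing it on this fibre.

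\smallskip
\emph{Step 2. There is $f'\in\cS\cap(\sigma\rtimes Y)$ which agrees with $f$ on $Z$.}
By (F1), the space $\cS\cap(\sigma\rtimes Y)$ is stable under multiplication by locally constant functions of $H$. By Lemma \ref{patch}, it is enough to obtain agreement on $Z\cap p_1^{-1}(H)$ for a single $H$. If $H\subseteq\widetilde U$, or if this set is empty, the zero function will do.

Otherwise $H+\widetilde U$ is isotropic and strictly contains $\widetilde U$. Under (F1), the set $Z\cap p_1^{-1}(H)$ is $Z(U')$, where $U'$ corresponds to $(H+\widetilde U)/H$. Thus $\dim U'\geq k+1$. Since $Y$ is $(k+1)$-full, some element of $\sigma\otimes Y$ agrees with $f$ on this set. Extend it to an element of $\sigma\rtimes Y$ and apply (F3) with $D=p_1^{-1}(H)$, which does not meet $C$.

\smallskip
\emph{Step 3. Conclusion.}
The set $Z$ is a union of fibres of $p_2$, so $\widetilde Tf'$ agrees with $\widetilde Tf$ on $Z$ by (F2). Hence $\ev(\widetilde Tf')$ agrees with $t\otimes h$ on $Z(U)$. Since $p_1^{-1}(H_0)\subseteq C$, we have $\ev(f')=0$, and \eqref{hyp} gives $\ev(\widetilde Tf')\in\tau\otimes X$. Applying a linear form on $\tau$ which takes the value $1$ at $t$, we obtain an element of $X$ which agrees with $h$ on $Z(U)$.
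\end{proof}

The last lemma of this section will be used to check transversality.

\begin{lemma}\label{factor}
Let $\sigma,\tau$ be representations of $\GL_d$, with $\tau$ irreducible, and let $R\colon\sigma\times\tau\to\tau\times\sigma$ be a homomorphism. There is a $P_d$-subrepresentation $W\subseteq\sigma$ such that
\[
\{(Rf)(1):f\in S(\sigma,\tau)\}=\tau\otimes W.
\]
The composition of $R$ with the surjection $\tau\times\sigma\to\tau\times(\sigma/W)$ factors through a $P_{2d}$-homomorphism
\[
\overline R\colon\sigma\times(\tau|_{P_d})\longrightarrow\tau\times(\sigma/W).
\]
\end{lemma}

\begin{proof}
The space $S(\sigma,\tau)$ is stable under $P_{2d}$, which contains $\GL_d\times P_d$. So the set in question is a subspace of $\tau\otimes\sigma$ stable under $\GL_d\times P_d$. Since $\tau$ is irreducible, it has the form $\tau\otimes W$. For $f\in S(\sigma,\tau)$ and $p\in P_{2d}$ we have $(Rf)(p)=(R(p\cdot f))(1)\in\tau\otimes W$. Thus the composition vanishes on $S(\sigma,\tau)$.
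\end{proof}

\subsection{The non-self-dual case}\label{sec:nsd}

Let $u=u_\rho(a,b)_s$ be a representation of $\GL_d$ with $u\not\cong u^\vee$.

\begin{lemma}\label{trans1}
The map $R=R_{u,u^\vee}$ is transversal.
\end{lemma}

\begin{proof}
Let $W\subseteq u$ and $\overline R$ be as in Lemma \ref{factor}, and suppose that $W\neq u$. Since $R\neq0$, evaluation at $1$ maps its image onto $u^\vee\otimes u$. Hence $\overline R\neq0$, and the image of $\overline R$ has a non-zero $j$-th derivative for some $j\geq1$. By Section \ref{sec:der}, this derivative is a subquotient of both
\[
u\times(u^\vee)^{(j)}\qquad\text{and}\qquad u^\vee\times u^{(j)}.
\]
So these two representations have the same supercuspidal support. In other words, the segments which Theorem \ref{derivative} removes from the supports of $u^\vee$ and of $u$ coincide. They begin at $(\rho^\vee)_{-s+(b-a)/2}$ and at $\rho_{s+(b-a)/2}$. Therefore $(\rho^\vee)_{-s}\cong\rho_s$ and $u^\vee\cong u$, a contradiction.
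\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}(1)]
Assume that $J_{u,\pi}$ and $J_{u^\vee,\pi}$ are injective. We show by descending induction on $k$ that all non-zero subrepresentations of $u\rtimes\pi$ and of $u^\vee\rtimes\pi$ are $k$-full. This holds for $k=d$, and for $k=0$ it gives the theorem.

Suppose that it holds for $k+1$. By symmetry, it suffices to treat a non-zero subrepresentation $X\subseteq u\rtimes\pi$. The subrepresentation $Y=J_{u,\pi}(X)\subseteq u^\vee\rtimes\pi$ is non-zero, and hence $(k+1)$-full. Take $\sigma=\tau=u$ in \eqref{A}. By \eqref{square}, $R_{u,u}$ is a non-zero scalar, so (A2) gives
\[
(R_{u,u^\vee}\rtimes\pi)(u\rtimes Y)=A(0)(u\rtimes X)\subseteq u^\vee\rtimes X.
\]
Thus \eqref{hyp} holds for $T=R_{u,u^\vee}$. By Lemma \ref{trans1} and Proposition \ref{descent}, $X$ is $k$-full.
\end{proof}

\subsection{The self-dual case}\label{sec:sd}

Let $u\cong u^\vee$ be an essentially Speh representation of $\GL_d$. We identify $u^\vee$ with $u$. By \eqref{square}, we may scale $R(z)=R_{u,u}(z)$ so that $R(0)$ is the identity.

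\begin{lemma}\label{trans2}
The map $T=R'(0)$ is transversal.
\end{lemma}

\begin{proof}
Let $\Lambda=\C[\eps]/(\eps^2)$. For a representation $\xi$ of $\GL_m$ or $P_m$, let $\widehat\xi=\xi\otimes\Lambda$, with $g$ acting by $\xi(g)\otimes(1+\eps\log|\det g|)$. In the compact picture, $\widehat u\times u$ and $u\times\widehat u$ both have the space $(u\times u)\otimes\Lambda$. The group actions on them are the expansions to first order in $z$ of the actions on $u_z\times u$ and $u\times u_z$. Hence
\[
\widehat R=1+\eps T\colon\widehat u\times u\longrightarrow u\times\widehat u
\]
is a $\Lambda$-linear isomorphism of representations.

An element of $S(\widehat u,u)$ has the form $f=f_0+\eps f_1$ with $f_0,f_1\in S(u,u)$. Since $f_0(1)=f_1(1)=0$, we get
\[
(\widehat Rf)(1)=\eps\,(Tf_0)(1).
\]
So the subrepresentation which Lemma \ref{factor} attaches to $\widehat R$ lies in $\eps\widehat u\cong u$. Write it as $\eps W$, with $W$ a $P_d$-subrepresentation of $u$. Then $\{(Tf_0)(1):f_0\in S(u,u)\}=u\otimes W$, and we must show that $W=u$.

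Compose the map of Lemma \ref{factor} with the one induced by $\widehat u/\eps W\to\widehat{u/W}$. As $\widehat R$ is bijective, the result is a $\Lambda$-linear surjection
\[
\widehat u\times(u|_{P_d})\longrightarrow u\times\widehat{u/W}.
\]
Suppose that $W\neq u$, and choose $j\geq1$ with $(u/W)^{(j)}\neq0$. By exactness and Theorem \ref{derivative}, $(u/W)^{(j)}\cong u^{(j)}$, and this representation is irreducible. Taking $j$-th derivatives, we obtain a $\Lambda$-linear surjection of representations of $\GL_{2d-j}$,
\[
\widehat u\times u^{(j)}\longrightarrow u\times\widehat{u^{(j)}}.
\]
Let $\omega$ be the central character of $u\times u^{(j)}$ and let $t\in F^\times$ with $|t|\neq1$. The scalar matrix $t$ acts on the source and on the target by
\[
\omega(t)\bigl(1+d\,\eps\log|t|\bigr)\qquad\text{and}\qquad\omega(t)\bigl(1+(d-j)\,\eps\log|t|\bigr),
\]
respectively. Since $j\neq0$, it follows that $\eps$ annihilates the target. This is impossible, because the target is a non-zero free $\Lambda$-module.
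\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}(2)]
Assume that $J_{u,\pi}$ is a scalar, and scale $J(z)=J_{u,\pi}(z)$ so that $J(0)$ is the identity. Take $\sigma=\tau=u$ in \eqref{A}. Both outer factors equal $R(z)\rtimes\pi$, and all three factors are the identity at $z=0$. Therefore
\[
A'(0)=2\,(T\rtimes\pi)+u\rtimes J'(0).
\]
Let $X\subseteq u\rtimes\pi$ be a non-zero subrepresentation, and let $f\in u\rtimes X$ with $\ev(f)=0$. Then
\[
\ev\bigl((u\rtimes J'(0))f\bigr)=(1\otimes J'(0))\ev(f)=0,
\]
and so (A2) gives
\[
2\ev\bigl((T\rtimes\pi)f\bigr)=\ev\bigl(A'(0)f\bigr)\in u\otimes X.
\]
This is \eqref{hyp} with $Y=X$. Now $X$ is $d$-full. By Lemma \ref{trans2} and $d$ applications of Proposition \ref{descent}, it is $0$-full, that is, $X=u\rtimes\pi$.
\end{proof}

This completes the proof of Theorem \ref{thm:one}, and hence of Theorem \ref{thm:main}.

\end{document}
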